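\documentclass[11pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LDS}{LDS}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bV}{\mathbf V}
\newcommand{\cG}{\mathcal G}

\title[Large deviations in conjugacy classes]{Large deviations of monotone subsequences in all conjugacy classes, and the exact range of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the longest increasing and decreasing subsequences of a uniform permutation in an arbitrary conjugacy class. We prove that the upper tail at speed $\sqrt n$ and the lower tail at speed $n$ have rate functions whenever the normalized cycle counts converge. For each statistic and each tail, we give a necessary and sufficient condition for the rate function to be that of the uniform permutation. This extends a theorem of Guionnet and Kammoun, which requires $o(\sqrt n)$ cycles, and proves a conjecture of Dubach.
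\end{abstract}

\maketitle

\section{Introduction and main results}

The longest increasing subsequence of a uniform permutation of $[n]=\{1,\dots,n\}$ has length close to $2\sqrt n$ \cite{LS,VK}, with Tracy--Widom fluctuations \cite{BDJ}. Both facts persist for many other random permutations. One expects less robustness from large deviations, because a rare event can exploit features of a model that typical samples do not show. This article determines how much robustness there is among \emph{conjugacy invariant} permutations, that is, among mixtures of uniform laws on conjugacy classes.

We write $\#_k\sigma$ for the number of $k$-cycles of $\sigma$ and $\#\sigma$ for its number of cycles. Kammoun \cite{Ka} proved universality of the fluctuations when $\#\sigma_n$ is small. Guionnet and Kammoun \cite{GK} then treated large deviations under the condition
\begin{equation}\tag{$\mathcal{CI}_{\alpha,\beta}$}
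\lim_{n\to\infty}n^{-\beta}\ln\P(\#\sigma_n>\eps n^\alpha)=-\infty\qquad\text{for all }\eps>0.
\end{equation}
They showed that monotone subsequences obey the same large deviation principle as in the uniform case, at speed $\sqrt n$ under $\mathcal{CI}_{1/2,1/2}$ and at speed $n$ under $\mathcal{CI}_{1/2,1}$. With $o(n)$ cycles they obtained one of the two inequalities for each tail.

We shall allow any number of cycles. A \emph{type} is a finitely supported sequence $t=(t_k)_{k\ge1}$ of nonnegative integers. Its size is $|t|=\sum kt_k$, and $\#t=\sum t_k$. We let $\sigma_t$ be uniform among the permutations having $t_k$ cycles of length $k$ for every $k$.

\subsection{Monotone subsequences}
Let $\LIS$ and $\LDS$ be the lengths of the longest increasing and decreasing subsequences. The letter $L$ stands for either one. Two earlier results will be used.

\begin{theorem}[\cite{Se,DZ}]\label{unif}
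If $\sigma_n$ is a uniform permutation of $[n]$, then
\begin{align}
\lim_{n\to\infty}n^{-1/2}\ln\P(L(\sigma_n)\ge x\sqrt n)&=-I_{1/2}(x)&&\text{for all }x\ge2,\label{up}\\
\lim_{n\to\infty}n^{-1}\ln\P(L(\sigma_n)\le x\sqrt n)&=-I_1(x)&&\text{for all }0<x<2,\label{low}
\end{align}
where
\[
I_{1/2}(x)=2x\cosh^{-1}\frac x2-2\sqrt{x^2-4},\qquad
I_1(x)=-1+\frac{x^2}4+2\ln\frac x2-\Big(2+\frac{x^2}2\Big)\ln\frac{2x^2}{4+x^2}.
\]
\end{theorem}

Both functions are strictly monotone and vanish at $2$. (The last term of $I_{1/2}$ is missing from the formula printed in \cite{GK}.) For general types, Dubach proved tail bounds with unspecified constants.

\begin{theorem}[{\cite[Section 2.1]{Du}}]\label{dub}
For every $\eps>0$ there is $b>0$ such that, for every type $t$ of large size $n$ with $t_1=0$,
\[
\P(L(\sigma_t)<(2-\eps)\sqrt n)\le e^{-bn},\qquad \P(\LDS(\sigma_t)>(2+\eps)\sqrt n)\le e^{-b\sqrt n}.
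\]
\end{theorem}

In the next two statements $t=t^{(n)}$ is a type of size $n$, and $n$ runs through any infinite set of integers. Our main result identifies the four universality classes.

\begin{theorem}\label{main}
Let $\sigma_n=\sigma_{t}$.
\begin{enumerate}
\item[(i)] $\LIS$ satisfies \eqref{up} if and only if $t_1=o(\sqrt n)$.
\item[(ii)] $\LDS$ satisfies \eqref{up} if and only if $t_1+t_2=o(n)$.
\item[(iii)] $\LIS$ satisfies \eqref{low} if and only if $t_1=o(\sqrt n)$ and $\#t=o(n)$.
\item[(iv)] $\LDS$ satisfies \eqref{low} if and only if $\#t=o(n)$.
\end{enumerate}
\end{theorem}

For example, a product of $n/3$ disjoint $3$-cycles has universal upper tails and non-universal lower tails. Our second result says that rate functions still exist outside these classes.

\begin{theorem}\label{exist}
Assume that $t_k/n\to c_k$ for every $k\ge2$. If $L=\LIS$, assume that $t_1/\sqrt n\to a<\infty$. If $L=\LDS$, assume that $t_1=o(n)$ and put $a=0$.
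\begin{enumerate}
\item[(i)] There is a finite convex function $J_{1/2}$, depending only on $(L,a,c_2)$, such that
\[
\lim_{n\to\infty}n^{-1/2}\ln\P(L(\sigma_t)\ge x\sqrt n)=-J_{1/2}(x)\qquad\text{for all }x.
\]
\item[(ii)] There is a finite continuous function $J_1$ on $(0,\infty)$, depending only on $L$ and $c=(c_k)_{k\ge2}$, such that
\[
\lim_{n\to\infty}n^{-1}\ln\P(L(\sigma_t)\le x\sqrt n)=-J_1(x)\qquad\text{for all }x>a.
\]
\end{enumerate}
\end{theorem}

The assumptions on $t_1$ are harmless. Since $\LIS\ge t_1$, the event in (ii) is eventually empty when $x<a$, and both tails are trivial when $a=\infty$. Deleting all fixed points changes $\LDS$ by at most one, so in general one replaces $n$ by $n-t_1$.

\subsection{Strategy of the proofs}
For the upper tail, we show that the cycles of length at least three can be replaced by independent points along each staircase of a fine grid. This leaves a Poisson model.

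For the lower tail, put $F(t,q)=\P(L(\sigma_t)\le q)$. Merging $r$ cycles, as in \cite{Ka,GK}, may change $L$ by an amount of order $r$. Resampling reduces this loss to order $\sqrt r$.

\begin{lemma}\label{comp}
Let $t,t'$ be types with $t'_1=0$, and let $r=\sum_k|t_k-t'_k|+\big||t|-|t'|\big|$. For every $q$,
\[
F(t',q+36\sqrt r)\ge\tfrac12F(t,q).
\]
\end{lemma}

This gives sufficiency in Theorem~\ref{main}(iii) and (iv). Necessity follows by comparing
\begin{equation}\label{I0}
I_1(x)=2\ln(1/x)-1+o(1)\qquad(x\to0)
\end{equation}
with the following bounds, which go in opposite directions.

\begin{proposition}\label{small}
Let $J_1$ be as in Theorem~\ref{exist}.
\begin{enumerate}
\item[(a)] Let $k_0\ge2$, with $k_0$ even if $L=\LIS$. Then $J_1(x)\le2(1-c_{k_0})\ln(1/x)+C$ for $0<x\le1$, where $C$ is an absolute constant.
\item[(b)] If $L=\LIS$, $c\ne0$ and $c_k=0$ for all even $k$, then there is $\kappa>0$ such that $J_1(x)\ge2\ln(1/x)-1+\kappa$ for all $x>0$.
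\end{enumerate}
\end{proposition}

To prove Theorem~\ref{exist}(ii) and Proposition~\ref{small}(b), we record the positions of the points on a grid with about $\sqrt n$ rows. This gives a dense directed graph, which the permutation decomposes into short cycles. We count such decompositions with the regularity lemma. Existence of the limit then follows by assembling many small graphs into a large one. The bound (b) is an entropy estimate, based on the fact that a composition of an odd number of nonincreasing maps has at most one fixed point.

\subsection{Applications}
Conditioning on the type gives the conclusions of \cite{GK} on the large deviations of $\LIS$ and $\LDS$ under weaker hypotheses. Call a sequence $p_n\ge0$ \emph{negligible} if $n^{-1/2}\ln p_n\to-\infty$.

\begin{corollary}\label{ldp}
Let $\sigma_n$ be a conjugacy invariant permutation of $[n]$.
\begin{enumerate}
\item[(i)] Suppose that $\P(\#_1\sigma_n>\eps\sqrt n)$ is negligible for every $\eps>0$. Then $\LIS(\sigma_n)/\sqrt n$ satisfies the large deviation principle at speed $\sqrt n$, with rate $I_{1/2}$ on $[2,\infty)$ and $+\infty$ elsewhere. The same holds for $\LDS$ if instead $\P(\#_1\sigma_n+\#_2\sigma_n>\eps n)$ is negligible for every $\eps>0$.
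\item[(ii)] Suppose $\mathcal{CI}_{1,1}$. Then $\LDS(\sigma_n)/\sqrt n$ satisfies the large deviation principle at speed $n$, with rate $+\infty$ on $(-\infty,0]$, $I_1$ on $(0,2)$ and $0$ on $[2,\infty)$. The same holds for $\LIS$ if and only if $\P(\#_1\sigma_n\le\eps\sqrt n)=e^{-o(n)}$ for every $\eps>0$.
\end{enumerate}
\end{corollary}

The next statement was conjectured in \cite[Section 2.1]{Du}, where the upper bound was proved with the constant $2\sqrt3$.

\begin{corollary}\label{lln}
If $\sigma_n$ is conjugacy invariant and $\#_1\sigma_n/\sqrt n\to0$ in probability, then $\LIS(\sigma_n)/\sqrt n\to2$ in probability.
\end{corollary}

\subsection{Some comments}
Several tools come from earlier work. The planar representation of $\sigma_t$, and its splitting into three i.i.d.\ families, are due to Dubach \cite{Du}, who extended the model of Baik and Rains for involutions \cite{BR}. Superadditivity for the upper tail is classical, see \cite{DZ}. The idea of dilating a rare configuration by tiling is that of Basu, Ganguly and Sly \cite{BGS}, who worked with independent weights. Here the cycles have to be rebuilt after tiling. Our count of decompositions is a variant of those in design theory \cite{LL,Ke,Kw}, and its lower bound uses the usual random removal process.

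\section{Proof of the results}

\subsection{Preliminaries and proof of Lemma~\ref{comp}}
Fix a permutation $\tau$ of type $t$ and i.i.d.\ uniform variables $U_i\in[0,1]$. Put $Z_i=(U_i,U_{\tau(i)})$. The pattern of $Z=\{Z_i\}$ is the conjugate of $\tau$ by the ranking of the $U_i$, so it has the law of $\sigma_t$. Write $(u,v)\preceq(u',v')$ if $u\le u'$ and $v\le v'$, with the second inequality reversed when $L=\LDS$. Then $L$ is the largest size of a $\preceq$-chain. It is monotone and subadditive on point sets.

Any set of non-fixed indices splits into three classes containing no pair $\{i,\tau(i)\}$. In each class the points $Z_i$ are i.i.d.\ uniform.

Consider at most $n$ i.i.d.\ uniform points in $[0,1]^2$, and rectangles $R_j$ with areas satisfying $\sum\sqrt{|R_j|}\le\rho$. The expected number of chains of size $\ell$ in $\bigcup R_j$ is at most
\[
n^\ell\sum_{\ell_1+\ell_2+\dots=\ell}\ \prod_j\frac{|R_j|^{\ell_j}}{\ell_j!^2}\le\frac{n^\ell\rho^{2\ell}}{\ell!^2}.
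\]
Hence, for every real $\ell>0$,
\begin{equation}\label{first}
\P\big(\textstyle\bigcup R_j\text{ contains a chain of size at least }\ell\big)\le(e\rho\sqrt n/\ell)^{2\ell}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{comp}]
Choose $\tau,\tau'$ of types $t,t'$ with cycles of the form $(i,i+1,\dots,j)$, the common cycles being placed first and identically. The set $D$ of indices $i\le|t'|$ such that $i>|t|$ or $\tau(i)\ne\tau'(i)$ has at most $r$ elements. Let $U'_i=U_i$ outside $D$, take fresh uniform variables on $D$, and build $Z'$ from $U'$ and $\tau'$.

If $i,\tau'(i)\notin D$, then $Z'_i=Z_i$. The other points form four families of size at most $r$: those with $i\notin D$ and $\tau'(i)\in D$, and the three classes of $D$. Given $U$, in each family one coordinate is i.i.d.\ and independent of the other, so the pattern is uniform. By \eqref{first}, each family has $L\le9\sqrt r$ with conditional probability at least $7/8$.
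\end{proof}

Let $\check t$ be $t$ without its fixed points. For $L=\LIS$ and every integer $q\ge t_1$,
\begin{equation}\label{fix}
\binom{|t|}{t_1}^{-1}F(\check t,q)\le F(t,q)\le F(\check t,q),
\end{equation}
and the second inequality holds for every $q$. Indeed, a configuration with $\LIS\le q$ is a union of $q$ decreasing sets, possibly empty. A decreasing set avoiding the diagonal can absorb a diagonal point $(y,y)$: if $(u,v)$ is its last point above the diagonal and $(u',v')$ its first point below, take $\max(u,v')<y<\min(v,u')$, omitting any point that does not exist. So at least one choice of positions for the fixed points keeps $\LIS\le q$. These positions are uniform and independent of the pattern of the other points, which proves \eqref{fix}.

\subsection{Proof of Theorem~\ref{exist}(i)}
When $L=\LDS$ we delete the fixed points. Since the limit will be continuous, we may then assume $t_1=0$.

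Put $p=2c_2$ and $(u,v)^*=(v,u)$. Let $\Pi_s\subset[0,s]^2$ be the union of three independent sets:
\begin{itemize}
\item a Poisson process of intensity $1-p$;
\item a Poisson process of intensity $p$ above the diagonal, together with its image under $*$;
\item $\lfloor as\rfloor$ independent uniform points on the diagonal.
\end{itemize}

\begin{lemma}\label{replace}
For every $\eta>0$ and $q$, we have, up to a negligible additive term,
\[
\P(L(Z)\ge q+\eta\sqrt n)\le e^{o(\sqrt n)}\,\P(L(\Pi_{\sqrt n})\ge q).
\]
The same holds with $Z$ and $\Pi_{\sqrt n}$ exchanged.
\end{lemma}

\begin{proof}
Call a random variable \emph{small} if, for every $\eta>0$, it exceeds $\eta\sqrt n$ with negligible probability. Obtain $Z^\circ$ from $Z$ by replacing the points of all cycles of length at least three with i.i.d.\ uniform points. After scaling, $Z^\circ$ and $\Pi_{\sqrt n}$ can be coupled so that, outside an event of negligible probability, they differ by $o(n)$ uniform points or mirror pairs and $o(\sqrt n)$ diagonal points. By \eqref{first}, $|L(Z^\circ)-L(\Pi_{\sqrt n})|$ is small. It remains to compare $Z$ with $Z^\circ$.

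Let $w=\lceil\ln\ln n\rceil$ and $m=\lceil\sqrt n/w\rceil$. Every chain lies in one of at most $4^m=e^{o(\sqrt n)}$ monotone staircases of $2m-1$ cells of the $m\times m$ grid. By a union bound, it suffices to find for each staircase $S$ a coupling under which $|L(Z\cap S)-L(Z^\circ\cap S)|$ is small, uniformly in $S$. We keep the fixed points and the $2$-cycles identical, and consider only the other points.

The rows of $S$ with more than $w$ cells are rectangles with $\sum\sqrt{|R_j|}\le2/\sqrt w$. Their contribution is small by \eqref{first}. The rest $S'$ of $S$ has area at most $2/m$ and horizontal sections of length at most $w/m$.

In each cycle longer than $2w^2$, mark indices at successive distances between $w^2$ and $2w^2$. The number of marked points in $S$ is binomial with mean at most $2\sqrt n/w$, so it is small. The unmarked indices form blocks (arcs or whole cycles) of size at most $2w^2$, and different blocks give independent points.

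Let $i\ne j$ be in one block. They do not form a $2$-cycle, so we may assume $\tau(j)\ne i$. Then $U_i$ is independent of $(U_{\tau(i)},Z_j)$, whence $\P(Z_i,Z_j\in S')\le2w/m^2$. Thus the restrictions of a block to $S'$, in $Z$ and in $Z^\circ$, have the same intensity measure, and each has at most $\beta=8w^5/m^2$ ordered pairs of distinct points on average. For such a process, two or more points occur with probability at most $\beta$, and the law on singletons is the intensity minus a measure of mass at most $\beta$. The two restrictions are therefore at total variation distance $O(\beta)$.

Couple the blocks optimally and independently. The number of failures is a sum of independent Bernoulli variables with total mean $O(n\beta)=O(w^7)$. It exceeds $\eta\sqrt n/(2w^2)$ with probability at most $(Cw^9/(\eta\sqrt n))^{\eta\sqrt n/(2w^2)}$, which is negligible. Hence the number of points in failed blocks is small.
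\end{proof}

Put $\phi_s(x)=s^{-1}\ln\P(L(\Pi_s)\ge xs)$, with lower and upper limits $\phi^-,\phi^+$ as $s\to\infty$. When $a=p=0$, both equal $-I_{1/2}$ on $[2,\infty)$, by Theorem~\ref{unif} and the first coupling above. In general they are finite, since $\Pi_s$ is Poisson of intensity one in a square of side $s/2$ above the diagonal. We claim that
\begin{equation}\label{super}
\phi^-(x)\ge\tfrac12\big(\phi_s(x_1)+\phi_s(x_2)\big)-o(1)\quad(s\to\infty),\qquad\text{whenever }x<\tfrac12(x_1+x_2).
\end{equation}
Let $s'>s$ and $M=\lfloor s'/s\rfloor$.

For $\LIS$, place $M$ squares of side $s$ along the diagonal of $[0,s']^2$. Let $j=\lfloor as\rfloor$ and retain only $Mj$ diagonal points. Each square receives exactly $j$ of them with probability at least $e^{-j}(e(j+1))^{-M}$. The squares then contain independent copies of $\Pi_s$. Ask for chains of sizes $x_1s$ and $x_2s$ in alternate squares, concatenate them, and let $s'\to\infty$. This gives \eqref{super}.

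For $\LDS$, a chain crosses the diagonal between $(i,i)$ and $(i+1,i+1)$ for some integer $i$. Apart from two strips of width one, it lies in $R_i\cup R_i^*$, where $R_i=[0,i]\times[i+1,s]$. The strips are controlled by \eqref{first}. Hence, for fixed $y$, fixed $\eta>0$ and large $s$, some $i$ satisfies
\[
\P\big(L(\Pi_s\cap R_i)+L(\Pi_s\cap R_i^*)\ge(y-\eta)s\big)\ge\frac{e^{s\phi_s(y)}}{2(s+1)}.
\]
Place $M$ translates of such rectangles, alternately for $y=x_1$ and $y=x_2$, corner to corner starting from $(0,s')$. They stay above the diagonal, because width plus height is at most $s$ for each. Chains in these rectangles and in their mirror images concatenate, and the $M$ mirror pairs are independent. This gives \eqref{super} again.

By \eqref{super}, the left-continuous version of the monotone function $\phi^-$ is midpoint concave. So $\phi^-$ is concave and continuous. Taking $x_1=x_2$ then shows that $\phi^-=\phi^+$. Lemma~\ref{replace} completes the proof, with $J_{1/2}=-\phi^\pm$. \qed

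\subsection{Proof of Theorem~\ref{main}(i) and (ii)}
By passing to subsequences, we may assume that all $t_k/n$ converge and that $t_1/\sqrt n$ converges in $[0,\infty]$.

\emph{Sufficiency.} For $\LDS$ we are in the case $a=p=0$. For $\LIS$ we have $a=0$, while $p$ is arbitrary. Concatenating chains in $M-1$ squares of side $s/M$ just above the diagonal gives
\[
J_{1/2}(x)\le\tfrac{M-1}M\,I_{1/2}\big(\tfrac M{M-1}x\big),
\]
so $J_{1/2}\le I_{1/2}$ on $[2,\infty)$. Conversely, let $g$ be the indicator of $\{\LIS\ge q\}$. Differentiating in the Poisson intensities gives
\[
\frac d{dp}\E g(\Pi_s)=\int\E\big[g(\Pi_s\cup\{z,z^*\})-g(\Pi_s\cup\{z\})-g(\Pi_s\cup\{z^*\})+g(\Pi_s)\big]dz,
\]
where $z$ ranges over the upper triangle. No increasing chain contains both $z$ and $z^*$. So the first value of $g$ is the maximum of the next two, and the last is at most their minimum. The derivative is nonpositive, and $J_{1/2}\ge I_{1/2}$.

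\emph{Necessity for $\LIS$.} The case $a=\infty$ is clear, so let $0<a<\infty$. The two open triangles each carry a Poisson process of intensity one, hence $\P(\LIS(\Pi_s)\ge as+2\ell)\le2s^{2\ell}/\ell!^2$. If \eqref{up} held, this bound and Laplace's method would give, for $y\ge1$,
\begin{equation}\label{laplace}
\limsup_{s\to\infty}s^{-1}\ln\E\,y^{2\LIS(\Pi_s)}\le\sup_{x\ge2}\big(2x\ln y-I_{1/2}(x)\big)=2y-2/y.
\end{equation}
With probability at least $e^{-j}$, the $j=\lfloor as\rfloor$ diagonal points fall one in each of $j$ equal segments. They then delimit $j+1$ diagonal squares, whose sides are at most $3/a$ and sum to $s$. In a square of side $b$, the ballot theorem shows that the upper triangle contains exactly $\ell$ points, forming a chain, with probability $e^{-b^2/2}b^{2\ell}/(\ell!(\ell+1)!)$. By Stirling's formula,
\[
\sum_{\ell\ge0}\frac{(by)^{2\ell}}{\ell!(\ell+1)!}\ge\frac{e^{2by}}{C(1+by)^{3/2}}.
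\]
Joining these chains through the diagonal points gives
\[
\E\,y^{2\LIS(\Pi_s)}\ge C_a^{-j-1}\,y^{2j-3(j+1)/2}\,e^{2ys},
\]
with $C_a$ depending only on $a$. The exponential rate is at least $2y+\frac a2\ln y-a\ln C_a$. This contradicts \eqref{laplace} for large $y$.

\emph{Necessity for $\LDS$.} If $\lim t_1/n>0$, then Theorem~\ref{dub}, or \eqref{first} when the limit is one, gives
\begin{equation}\label{manyfix}
\P(\LDS(\sigma_t)\ge x\sqrt n)\le e^{-b\sqrt n}\qquad\text{for some }x<2,\ b>0\text{ and all large }n.
\end{equation}
This contradicts \eqref{up}. Suppose now that $t_1=o(n)$ and $p>0$. A chain of the symmetric part of $\Pi_s$ in $[0,s/2]\times[s/2,s]$ is doubled by its mirror image. Thus $J_{1/2}(x)\le\frac12\sqrt p\,I_{1/2}(x/\sqrt p)\sim x\ln x$ as $x\to\infty$, whereas $I_{1/2}(x)\sim2x\ln x$. \qed

\subsection{Reductions for the lower tail and proof of Proposition~\ref{small}(a)}
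A \emph{profile} is a nonnegative sequence $c=(c_k)_{k\ge2}$ with $\sum kc_k\le1$. Let $t(c,n)$ have $\lfloor c_kn\rfloor$ cycles of each length $k\ge2$ and, if $\sum kc_k<1$, one more cycle of length $\lfloor(1-\sum kc_k)n\rfloor$. Its size is $n-o(n)$. For $x>0$, let $f_c^-(x)$ and $f_c^+(x)$ be the lower and upper limits of
\[
n^{-1}\ln F(t(c,n),x\sqrt n).
\]
We shall prove that they coincide, and $J_1$ will be $-f_c^\pm$. Lemma~\ref{comp} gives
\begin{equation}\label{profiles}
f^\pm_{c'}(x')\ge f^\pm_c(x)\qquad\text{if }x'>x+36\|c-c'\|_1^{1/2}.
\end{equation}
Call $c$ \emph{finite} if it has finite support and $\sum kc_k=1$. Any profile $c$ is within $\ell^1$ distance $2/K$ of the finite profile $c^K$ that is supported on $\{2,\dots,K\}$ and agrees with $c$ below $K$.

Proposition~\ref{small}(a) is a consequence of the following bound.

\begin{lemma}\label{crystal}
For $k_0$ as in Proposition~\ref{small}(a) and every odd $r\ge3$,
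\[
f_c^-(80/\sqrt r)\ge-(1-c_{k_0})\ln(r+2).
\]
\end{lemma}

\begin{proof}
The numbers $r,r+1,r+2$ are pairwise coprime. Let $b$ be their product and $X_i=\lfloor bU_i\rfloor$. Give each index $i$ one of these three moduli, denoted by $r_i$. Take $r_i=r$ on cycles of length $2$ or $k_0$, and $r_i\ne r_{\tau(i)}$ elsewhere. Consider the event
\[
E=\{X_i\pm X_{\tau(i)}\equiv0\pmod{r_i}\text{ for all }i\},
\]
with the sign $+$ for $\LIS$ and $-$ for $\LDS$. The residues of the $X_i$ for the three moduli are independent and uniform. For each modulus, the constraints bear on disjoint pairs or whole cycles, and one constraint in each $k_0$-cycle is redundant. Hence $\P(E)\ge(r+2)^{-(n-t_{k_0})}$.

Condition on $E$. The cell $(X_i,X_{\tau(i)})$ is uniform among the $b^2/r_i$ cells allowed by its congruence, and it is independent of the cells of all but boundedly many other indices. By Chebyshev's inequality, with probability $1-o(1)$ every cell holds at most $2n\rho/b^2$ points of each modulus $\rho$. The fractional parts of the $bU_i$ remain i.i.d.\ uniform. By \eqref{first} and the splitting into three classes, these points have $L\le9\sqrt{2n\rho}/b$ in every cell, with probability $1-o(1)$.

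Along a chain, $X_i\pm X_{\tau(i)}$ increases at each change of cell. So a chain meets at most $2b/\rho$ cells allowed for the modulus $\rho$. Summing over the three moduli gives $L\le54\sqrt{2n/r}\le80\sqrt{n/r}$.
\end{proof}

\subsection{Counting decompositions into cycles}\label{counting}
Fix $x>0$ and a finite profile $c$ supported on $\{2,\dots,K\}$. Put $\ell=f_c^+(x)$, which is finite by Lemma~\ref{crystal}. Only lengths $k$ with $c_k>0$ are considered.

We choose parameters in the order $\eta,A,\eps,\gamma,\delta,n$. The integers $A$ and $n$ are large and the other parameters are small, each in terms of the preceding ones. We write $o_*(1)$ for a quantity that tends to zero when, successively, $n\to\infty$, $\delta\to0$, $\gamma\to0$, $\eps\to0$, $A\to\infty$ and $\eta\to0$. We put $o_*(n)=n\,o_*(1)$.

Let $m=A\lceil\sqrt n/(A\eps)\rceil$. Divide the unit square into $m^2$ \emph{cells}, indexed by $[m]^2$, and into $A^2$ \emph{boxes}. The boxes correspond to a partition of $[m]$ into $A$ equal \emph{intervals}. A $k$-cycle gives a uniform \emph{word} $(u_1,\dots,u_k)\in[m]^k$. Its $i$-th point lies in the cell $(u_i,u_{i+1})$, with indices taken modulo $k$.

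A collection of cycles is \emph{simple} if its points lie in distinct cells. Its \emph{graph} is then $G=(G_{k,i})$, where $G_{k,i}$ is the set of cells of the $i$-th points of its $k$-cycles. More generally, a graph is any family of disjoint sets $G_{k,i}\subset[m]^2$ in which $G_{2,2}$ is the transpose of $G_{2,1}$. A word \emph{of $G$} is a word with $(u_i,u_{i+1})\in G_{k,i}$ for all $i$. We identify sets with their indicators.

\begin{lemma}\label{clean}
Let $W$ be a union of boxes whose area tends to zero as $A\to\infty$. With probability at least $1-e^{(\ell-1)n}$, one can delete at most $\eta n$ cycles from the collection of type $t(c,n)$ so that:
\begin{enumerate}
\item[(C1)] no point lies in $W$ or in a diagonal box;
\item[(C2)] any two points in the same row or column of cells lie in cells at distance more than $\eps^{-3/2}$ in $[m]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
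Reveal the cycles in order. Delete a cycle if two of its letters lie in the same interval, if it has a point in $W$, or if it violates (C2) with an earlier cycle. Given the past, this has probability at most $\rho=K^2/A+K|W|+5K\sqrt\eps$. More than $\eta n$ deletions occur with probability at most $2^n\rho^{\eta n}\le e^{(\ell-1)n}$.
\end{proof}

For $g:V\times V'\to\mathbb R$, let
\[
\|g\|_\square=\max_{S\subset V,\,T\subset V'}\frac{|\sum_{S\times T}g|}{|V||V'|}.
\]
If $k\ge3$, $\bV=V_1\times\dots\times V_k$ and $g_i,g'_i:V_i\times V_{i+1}\to[-1,1]$, then
\begin{equation}\label{cut}
\Big|\sum_{u\in\bV}\prod_ig_i(u_i,u_{i+1})-\sum_{u\in\bV}\prod_ig'_i(u_i,u_{i+1})\Big|\le4|\bV|\sum_i\|g_i-g'_i\|_\square.
\end{equation}
To see this, replace one factor at a time. When the other letters are fixed, the remaining factors are a function of $u_i$ times a function of $u_{i+1}$.

We use Szemer\'edi's regularity lemma for several edge sets (see \cite{KS}) in the following form. There is $R=R(\delta,A,K)$ such that, for large $m$ and every graph $G$, the intervals can be refined into at most $R$ classes with this property: outside a set of \emph{exceptional} pairs of classes covering at most $\delta m^2$ cells, every pair $(V,V')$ has $|V|,|V'|\ge m/R$, and on $V\times V'$ each $G_{k,i}$ is within $\delta$ of its mean in the norm $\|\cdot\|_\square$.

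Let $s$ be a type with $s_k=c_kn-o_*(n)$. A \emph{scheme} for $s$ consists of a partition and a set of exceptional pairs with the above size bounds, together with integers $s_\bV\ge0$ indexed by products of $k$ classes, summing to $s_k$ for each $k$. It defines densities by
\[
d_{k,i}(V,V')\,|V||V'|=\sum_{\bV:\ (V_i,V_{i+1})=(V,V')}s_\bV .
\]
A graph \emph{fits} the scheme if $G_{k,i}$ has mean $d_{k,i}(V,V')$ on every pair, and is within $\delta$ of it on non-exceptional pairs. A simple collection fits if its graph does and it has $s_\bV$ words in each $\bV$. Every simple collection of type $s$ fits some scheme, and there are $e^{o(n)}$ schemes.

For $k\ge3$, call $\bV$ \emph{good} if each pair $(V_i,V_{i+1})$ is non-exceptional and $d_{k,i}(V_i,V_{i+1})\ge\gamma$. Let $s'_k$ be the sum of $s_\bV$ over good $\bV$. Then
\begin{equation}\label{bad}
s_k-s'_k\le2K\gamma m^2=o_*(n).
\end{equation}
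For good $\bV$, put $\nu_\bV=s_\bV/s'_k$ and $w_\bV=m^{-k}|\bV|\prod_id_{k,i}(V_i,V_{i+1})$. Finally, omitting terms with coefficient zero, set
\[
\Phi=s_2\ln\frac{s_2}{em^2}+\sum_{k\ge3}\ \sum_{\bV\text{ good}}s_\bV\Big(\ln\frac{w_\bV}{\nu_\bV}-k\Big).
\]

\begin{lemma}\label{count}
The following hold uniformly over schemes and graphs $G$ fitting them.
\begin{enumerate}
\item[(a)] A random collection of type $s$ is simple, fits the scheme and has graph $G$ with probability at most $e^{\Phi+o_*(n)}$.
\item[(b)] A random collection of $s_2$ cycles of length two and $\lfloor(1-\gamma)s'_k\rfloor$ cycles of each length $k\ge3$ is simple and has its graph contained in $G$ with probability at least $e^{\Phi-o_*(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both probabilities factor over the lengths. The factor for $k=2$ is at most $s_2!/m^{2s_2}$ in (a), and equals this number in (b). Fix $k\ge3$ and put $r=s'_k$.

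(a) Choose which cycles have their word in a good $\bV$, and the subgraph $G'$ that they occupy. By \eqref{bad} there are at most $\binom{s_k}r^{k+1}=e^{o_*(n)}$ choices. We ignore the other cycles and count the ordered decompositions of $G'$ into $r$ words, with $s_\bV$ words in each good $\bV$.

Order a given decomposition at random. Apply Hoeffding's inequality for sampling without replacement, with a union bound over the $e^{O(m)}$ choices of $j,i,V,V',S,T$. For at least half of the orders, the graph of the last $j$ words is within $\delta$ of $(j/r)G'$, on all non-exceptional pairs and for all $j$. By \eqref{cut} and $G'\subset G$, the number of words of this graph in a good $\bV$ is then at most
\[
(j/r)^km^kw_\bV+8k\delta|\bV|\le(j/r+\gamma)^km^kw_\bV .
\]
Count these orders by first choosing the sequence of products $\bV$, in at most $\prod\nu_\bV^{-s_\bV}$ ways, and then the words one at a time from the remaining graph. The number of ordered decompositions is at most
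\[
2\prod_{j=1}^r(j/r+\gamma)^k\prod_{\bV\text{ good}}(m^kw_\bV/\nu_\bV)^{s_\bV}.
\]
The first product is $e^{-kr+o_*(n)}$. Dividing by $m^{kr}$ proves (a).

(b) Perform $r'=\lfloor(1-\gamma)r\rfloor$ steps of the following process: choose a good $\bV$ with law $\nu$, choose a uniform word of the remaining graph in $\bV$, and remove its cells.

Consider a triple $(i,V,V')$ with $(V,V')$ non-exceptional and $d=d_{k,i}(V,V')\ge\gamma$. Let $b\le d$ be the contribution of the good $\bV$ to $d$. Let $\Delta_j$ be the maximum, over these triples, of the $\|\cdot\|_\square$ distance between what remains of $G_{k,i}$ after $j$ steps and the constant $d-bj/r\ge\gamma^2$. Stop if $\Delta_j>\sqrt\delta$.

Before stopping, \eqref{cut} shows that each good $\bV$ contains at least
\begin{equation}\label{avail}
(1-\gamma)(1-j/r)^km^kw_\bV
\end{equation}
available words. It also shows that the $i$-th cell of the next word lies in $S\times T\subset V\times V'$ with probability
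\[
\frac br\big(|S||T|+O_\gamma(\Delta_j)|V||V'|\big).
\]
Thus each normalized discrepancy in the definition of $\Delta_j$ has drift at most $C_\gamma\Delta_j/r$ in absolute value, where $C_\gamma$ depends only on $\gamma$ and $K$. Its increments are $O(R^2/n)$. By Azuma's inequality and a union bound over $e^{O(m)}$ choices, with probability $1-o(1)$ we have
\[
\Delta_j\le2\delta+\frac{C_\gamma}r\sum_{j'<j}\Delta_{j'}
\]
up to and including the stopping time. Then $\Delta_j\le2\delta e^{C_\gamma}<\sqrt\delta$, so the process does not stop early. Also with probability $1-o(1)$, the products $\bV$ appear with frequencies $\nu_\bV+o(1)$.

By \eqref{avail} and $\prod_{j<r}(1-j/r)\ge e^{-r}$, each such outcome has probability at most
\[
m^{-kr'}\exp\Big(-r'\sum\nu_\bV\ln\frac{w_\bV}{\nu_\bV}+kr+o_*(n)\Big).
\]
The number of outcomes is at least half the inverse of this bound. Since $\sum w_\bV\le1$, the sum in the exponent is nonpositive, so we may replace its coefficient $r'$ by $r$. Dividing the number of outcomes by $m^{kr'}$ proves (b).
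\end{proof}

We shall apply (a) as follows. Suppose that, for infinitely many $n$ and with probability at least $e^{\ell n-o(n)}$, deleting $o_*(n)$ cycles from the collection of type $t(c,n)$ leaves a simple collection whose graph has a given property. Take a union bound over the deleted cycles and the schemes. We obtain a type $s$, a scheme, and a set $\cG$ of fitting graphs with that property, such that
\begin{equation}\label{family}
\ln|\cG|+\Phi\ge\ell n-o_*(n).
\end{equation}

\subsection{Proof of Theorem~\ref{exist}(ii)}
The main point is the inequality
\begin{equation}\label{dilate}
f_c^-(x')\ge f_c^+(x)\qquad\text{for }x'>x>0.
\end{equation}
By \eqref{profiles} it suffices to prove it for finite $c$. We use the notation of Section~\ref{counting}.

\emph{Step 1: a limiting height function.} Let $h_n(z)=n^{-1/2}L(\{Z_i:Z_i\preceq z\})$ and $E_n=\{L(Z)\le x\sqrt n\}$. The $\preceq$-nondecreasing functions from $[0,1]^2\cap\mathbb Q^2$ to $[0,x]$ form a compact space for pointwise convergence. Hence there is such a function $h$ with
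\[
\limsup_{n\to\infty}n^{-1}\ln\P(E_n,\ h_n\in O)=\ell
\]
for every neighborhood $O$ of $h$. Otherwise a finite cover would contradict the definition of $\ell$.

Extend $h$ monotonically to the square. A coordinatewise monotone function is differentiable almost everywhere \cite{CC}. Call a box \emph{flat} if $|h-g|\le\eta/A$ on its closure for some nondecreasing affine function $g$, and fix one such $g$ for each flat box. A point of differentiability lies in a flat box for all large $A$. So the area of the union $W$ of non-flat boxes tends to zero as $A\to\infty$.

Choose a rational grid refining the boxes, so fine that each $g$ oscillates by at most $\eta/A$ on a grid square. Let $O$ require $|h_n-h|<\eta/A$ at the grid points. By monotonicity, $h_n\in O$ implies $|h_n-g|\le3\eta/A$ on flat boxes. A chain of points from $z$ to $z'$ in a flat box then has size at most $1+\sqrt n(g(z')-g(z)+6\eta/A)$.

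Apply Lemma~\ref{clean}, and identify cells with their centers. By (C2), a $\preceq$-chain of occupied cells in one box has at most $2m\eps^{3/2}/A$ horizontal or vertical steps. Removing the second cell of each such step leaves cells whose points form a chain. We therefore obtain \eqref{family} for a set $\cG$ of graphs that satisfy (C1) and in which a chain of cells from $z$ to $z'$ in a flat box has size at most
\begin{equation}\label{tile}
\sqrt n\big(g(z')-g(z)+7\eta/A\big).
\end{equation}

\emph{Step 2: tiling.} Fix such a large $n$, and let $N=M^2n$. Replace each interval of $[m]$ by $M$ consecutive copies of itself. This gives $[Mm]$, in which $u^j$ denotes the $j$-th copy of $u$.

Given graphs $G^{j,l}\in\cG$ for $(j,l)\in[M]^2$, define a graph $\widehat G$ on $[Mm]$ as follows. Its diagonal boxes are empty, and for $u<v$ in different intervals,
\[
\widehat G_{k,i}(u^j,v^l)=G^{j,l}_{k,i}(u,v),\qquad \widehat G_{k,i}(v^l,u^j)=G^{j,l}_{k,i}(v,u).
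\]
This produces $|\cG|^{M^2}$ distinct graphs. They all fit the scheme whose classes are the unions of the $M$ copies of each old class and whose counts are $M^2s_\bV$. Indeed, a new pair of classes consists of $M^2$ blocks with the same densities, and the bounds on discrepancies add over the blocks. The numbers $\nu_\bV$ and $w_\bV$ are unchanged, so $\Phi$ becomes $M^2\Phi$.

Each box of $\widehat G$ consists of $M^2$ tiles. Each tile is the corresponding box of a graph of $\cG$, shrunk by a factor $M$. A chain meets at most $2M$ tiles in a box. By \eqref{tile}, its part in a flat box, from $z$ to $z'$, has size at most
\[
M\sqrt n\big(g(z')-g(z)+14\eta/A\big)\le\sqrt N\big(h(z')-h(z)+16\eta/A\big).
\]
It meets at most $2A$ boxes, so its total size is at most $(x+32\eta)\sqrt N$. This also bounds $L$ for any simple collection whose graph is contained in $\widehat G$.

\emph{Step 3: rebuilding the cycles.} Put $\hat s_2=M^2s_2$ and $\hat s_k=\lfloor(1-\gamma)M^2s'_k\rfloor$ for $k\ge3$. Apply Lemma~\ref{count}(b) to each $\widehat G$, with $(N,Mm)$ in place of $(n,m)$. Its estimates are uniform in $M$, because $R$ and the ratios $m^2/n$ and $s_\bV/n$ are unchanged.

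By \eqref{bad}, to recover $\widehat G$ from the graph of a collection of type $\hat s$ contained in it, one adds at most $3K\gamma(Mm)^2$ cells for each $(k,i)$. So a collection is counted for at most $e^{o_*(N)}$ graphs $\widehat G$. Using \eqref{family}, we get
\[
F\big(\hat s,(x+32\eta)\sqrt N\big)\ge|\cG|^{M^2}e^{M^2\Phi-o_*(N)}\ge e^{\ell N-o_*(N)}.
\]
For any large integer $N'$, take $M=\lfloor\sqrt{N'/n}\rfloor$. Lemma~\ref{comp} compares $\hat s$ with $t(c,N')$, with $r=o_*(N')$. Hence $f_c^-(x+o_*(1))\ge\ell-o_*(1)$, which is \eqref{dilate}.

\emph{Step 4: continuity.} Let $c$ be any profile and $0<\theta<1$. Superpose independent collections of types $t(c,\lfloor(1-\theta)n\rfloor)$ and $t(c,\lfloor\theta n\rfloor)$. Subadditivity of $L$ and Lemma~\ref{comp} give
\[
f_c^-\big(y\sqrt{1-\theta}+2\theta^2\big)\ge f_c^-(y)+\theta f_c^-(\theta^{3/2}).
\]
The last term tends to zero with $\theta$, by Lemma~\ref{crystal}. Given $x>0$ and small $\theta$, we can choose $y>x$ such that the argument on the left is less than $x$, and $y\to x$ as $\theta\to0$. So the nondecreasing function $f_c^-$ is continuous, and \eqref{dilate} gives $f_c^-=f_c^+=:-J_1$.

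Finally, for $t$ as in the theorem, Lemma~\ref{comp} compares $\check t$ and $t(c,n)$ in both directions with $r=o(n)$. The fixed points are restored by \eqref{fix} for $\LIS$, and they change $\LDS$ by at most one. \qed

\subsection{Proof of Proposition~\ref{small}(b)}
Fix an odd $k_0$ with $c_{k_0}>0$ and an integer $B\ge4(k_0+1)/c_{k_0}$. We prove that
\[
f_c^+(x)\le\ln(ex^2)-\kappa,\qquad\text{where }\kappa=\frac12\Big(\frac{c_{k_0}}{8B+12}\Big)^2 .
\]
By \eqref{profiles}, applied to $c^K$ with $K$ odd and large, we may assume that $c$ is finite. All cycles then have odd length. We use the notation of Section~\ref{counting}, with $A$ a multiple of $B$, and put $q=\lfloor x\sqrt n\rfloor$.

If $\LIS\le q$, the points split into $q$ decreasing sequences. Apply Lemma~\ref{clean} with $W=\emptyset$. By (C2), these sequences then have at most $2qm\eps^{3/2}=o_*(n)$ steps within one row or column of cells. Delete the cycle of the second point of each such step. We obtain \eqref{family} for a set $\cG$ of graphs whose cells split into $q$ \emph{lines}, meaning sequences with strictly increasing columns and strictly decreasing rows. Fix one such splitting for each graph.

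\emph{Step 1: odd cycles force an imbalance.} Divide $[m]$ into $B$ equal bands. Let $n_{l,b}$ and $n'_{l,b}$ count the cells of line $l$ whose row, respectively column, is in band $b$. These arrays take $e^{o(n)}$ values, so we may assume that they are constant on $\cG$. Put $\mu=|s|/(qB)$ and
\[
D=\sum_{l,b}\frac{n_{l,b}}{|s|}\ln\frac{n_{l,b}}\mu .
\]
Define $D'$ in the same way from $n'_{l,b}$. Reversing all cycles transposes the graphs and preserves $\Phi$, so we may assume $D\ge D'$. We claim that $D\ge\kappa$.

Let $e_l=\sum_b(|n_{l,b}-\mu|+|n'_{l,b}-\mu|)$. Pinsker's inequality gives $\sum e_l\le2\sqrt{2D}\,|s|$. A line with $e_l\ge\mu$ has at most $(B+1)e_l$ cells.

On a line with $e_l<\mu$, consider a cell in column band $b'$ and row band $b$. The cells of this line in column bands less than $b'$ lie in row bands at least $b$. Those in row bands greater than $b$ lie in column bands at most $b'$. Comparing cardinalities gives $|b+b'-B-1|\le1$.

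If all cells of a $k_0$-cycle lie on such lines, an alternating sum shows that the band $b_1$ of its first letter satisfies $|2b_1-B-1|\le k_0$. This leaves at most $k_0+1$ column bands. Therefore
\[
\frac{c_{k_0}}2\le\frac{s_{k_0}}{|s|}\le\frac{k_0+1}B+(2B+3)\sqrt{2D},
\]
and the claim follows.

\emph{Step 2: the entropy of the lines.} Let $G$ be uniform in $\cG$, and put $\bar G_{k,i}=\E G_{k,i}$. Let $Y_l(u)$ be the row of the last cell of line $l$ strictly to the left of column $u$, or $m+1$ if there is none.

Independently of $G$, let $\Xi_l\subset[m]$ contain each element of band $b$ independently with probability $\lambda_{l,b}=Bn_{l,b}/m\le1$. Let $p_l(v\mid y)$ be the probability that $v$ is the largest element of $\Xi_l$ less than $y$. Define
\[
P(u,v)=\frac1q\sum_l\E\,p_l(v\mid Y_l(u)).
\]
The product of $p_l(v\mid Y_l(u))$ over the cells $(u,v)$ of line $l$ is at least the probability that $\Xi_l$ is exactly the set of rows of that line. Since $(1-\lambda)^{1-\lambda}\ge e^{-\lambda}$, this is at least $\prod_b(\lambda_{l,b}/e)^{n_{l,b}}$. Hence
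\begin{equation}\label{code}
\sum_l\ \sum_{(u,v)\text{ on line }l}\ln\frac1{p_l(v\mid Y_l(u))}\le|s|\Big(\ln\frac{eqm}{|s|}-D\Big).
\end{equation}

The content of line $l$ in column $u$ is either empty, or a triple $(v,k,i)$ indicating a cell of $G_{k,i}$. Let $\pi=\pi_l(u,v,k,i)$ be the conditional probability of this triple given $Y_l(u)$. The empty outcome contributes at most $\sum_{v,k,i}\pi$ to the conditional entropy. Revealing each line from left to right gives
\[
\ln|\cG|\le\E\sum_{l,u,v,k,i}\pi\ln\frac e\pi .
\]
Write $\ln(e/\pi)=1+\ln(1/p_l)+\ln(p_l/\pi)$, with $p_l=p_l(v\mid Y_l(u))$. The first term contributes $|s|$, and the second is bounded by \eqref{code}. For fixed $(u,v,k,i)$, the log-sum inequality bounds the third by $\bar G_{k,i}\ln(qP/\bar G_{k,i})$, evaluated at $(u,v)$. Thus
\begin{equation}\label{entropy}
\ln|\cG|\le|s|\Big(\ln\frac{eq^2}{|s|}-D\Big)+|s|+\sum_{k,i,u,v}\bar G_{k,i}\ln\frac{mP}{\bar G_{k,i}} .
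\end{equation}

\emph{Step 3: a trace inequality.} Let $\widetilde P=(1-\eta)P+\eta/m$. There is a random nonincreasing map $T$ of $\{0,\dots,m\}$ such that $\widetilde P(u,v)=\P(T(u)=v)$ for $u,v\in[m]$. With probability $\eta$, take a uniform constant in $[m]$. Otherwise choose $l$ uniformly, and let $T(u)$ be the largest element of $\Xi_l\cup\{0\}$ less than $Y_l(u)$. For odd $k$, the composition of $k$ independent copies of $T$ is nonincreasing, so it has at most one fixed point. Therefore
\begin{equation}\label{trace}
\tr\widetilde P^k\le1 .
\end{equation}

Put $Q=\min(m\widetilde P,\eps^{-3})$, so that $\eta\le Q\le\eps^{-3}$. We have $\ln(mP/Q)\le-\ln(1-\eta)+\eps^3m\widetilde P$ and $\sum_{k,i}\bar G_{k,i}\le1$. So replacing $mP$ by $Q$ in \eqref{entropy} costs at most $-n\ln(1-\eta)+\eps^3m^2=o_*(n)$.

Let $\psi_{k,i}(V,V')$ be the average of $\ln(Q/\bar G_{k,i})$ on $V\times V'$ with weights $\bar G_{k,i}$, and put $\Psi_\bV=\sum_i\psi_{k,i}(V_i,V_{i+1})$. Then
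\begin{equation}\label{regroup}
\sum_{k,i,u,v}\bar G_{k,i}\ln\frac Q{\bar G_{k,i}}=\sum_k\sum_\bV s_\bV\Psi_\bV\le\sum_k\sum_{\bV\text{ good}}s_\bV\Psi_\bV+o_*(n).
\end{equation}
Indeed, $\psi_{k,i}\le\ln(\eps^{-3}/d_{k,i})$ by Jensen's inequality. Separating the pairs with $d_{k,i}<\gamma$, and using \eqref{bad} for the others, bounds the contribution of the products that are not good by $3K^3\gamma m^2\ln(\eps^{-3}/\gamma)$.

For a good $\bV$, consider the probability measure on $\bV$ proportional to $\prod_i\bar G_{k,i}(u_i,u_{i+1})$. By convexity of the norm, each factor is within $\delta$ of its density. The functions $\bar G_{k,i}\ln(Q/\bar G_{k,i})$ are bounded in terms of $\eta$ and $\eps$. Hence \eqref{cut} shows two things, uniformly in $\bV$. The normalizing constant is $(1+o_*(1))m^kw_\bV$. The mean of $\ln(Q/\bar G_{k,i})(u_i,u_{i+1})$ is $\psi_{k,i}(V_i,V_{i+1})+o_*(1)$, as one sees by replacing the other $k-1$ factors by their densities. Jensen's inequality now gives
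\[
m^{-k}\sum_{u\in\bV}\prod_iQ(u_i,u_{i+1})\ge w_\bV\,e^{\Psi_\bV-o_*(1)} .
\]
By \eqref{trace}, the left sides sum to at most one. Another application of Jensen's inequality yields
\[
\sum_{\bV\text{ good}}\nu_\bV\Big(\ln\frac{w_\bV}{\nu_\bV}+\Psi_\bV\Big)\le o_*(1).
\]
Multiply by $s'_k$ and sum over $k$. The right side of \eqref{regroup} is then seen to be at most $-\Phi-|s|+o_*(n)$. So \eqref{entropy} becomes
\[
\ln|\cG|+\Phi\le n\big(\ln(ex^2)-\kappa\big)+o_*(n).
\]
Comparison with \eqref{family} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{main}(iii) and (iv)}
We first show that $J_1=I_1$ on $(0,2)$ when $c=0$. The type $t(0,n)$ is a single $n$-cycle. A uniform permutation $\sigma$ has this type with probability $1/n$, so $J_1\ge I_1$. Conversely, conditioning on the type of $\sigma$ and applying Lemma~\ref{comp} gives
\[
\P(L(\sigma)\le q)\le\P(\#\sigma>\eps n)+2F\big(t(0,n),q+36\sqrt{\eps n+1}\big).
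\]
The first term on the right decays faster than any exponential, since $\E\,\theta^{\#\sigma}=\binom{n+\theta-1}n$ for every integer $\theta\ge1$. Letting $n\to\infty$ and then $\eps\to0$ gives $J_1\le I_1$. Sufficiency now follows from Theorem~\ref{exist}(ii).

Conversely, assume \eqref{low}. For $\LIS$, we have $t_1=o(\sqrt n)$ because $\LIS\ge t_1$. For $\LDS$, we have $t_1=o(n)$ by \eqref{manyfix}. If $\#t$ is not $o(n)$, some subsequence has a profile $c\ne0$, because $\sum_{k>K}t_k\le n/K$. Then either Proposition~\ref{small}(a) applies with $c_{k_0}>0$, or Proposition~\ref{small}(b) applies. In both cases \eqref{I0} gives $J_1(x)\ne I_1(x)$ for small $x$, a contradiction. \qed

\subsection{Proof of Corollaries~\ref{ldp} and~\ref{lln}}
Given its type $t$, the permutation $\sigma_n$ has the law of $\sigma_t$. By a diagonal argument, each hypothesis remains true with $\eps$ replaced by some sequence $\eps_n\to0$. Theorem~\ref{main} holds for every admissible sequence of types, so its limits are uniform over the types satisfying the resulting bounds.

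In Corollary~\ref{ldp}(i), this gives \eqref{up}, and Theorem~\ref{dub} applied to $\check t$ makes deviations below $2$ negligible. Since $I_{1/2}$ is continuous, strictly increasing and unbounded, the large deviation principle follows. The same two conditional estimates prove Corollary~\ref{lln}.

In Corollary~\ref{ldp}(ii), the same reasoning gives \eqref{low} for $\LDS$. For $\LIS$, apply Theorem~\ref{main}(iii) to $\check t$. Up to a term smaller than any exponential,
\[
\P(\LIS(\sigma_n)\le x\sqrt n)\le e^{-nI_1(x)+o(n)}\,\P(\#_1\sigma_n\le x\sqrt n).
\]
This proves the upper bound in \eqref{low} and the necessity of the condition on fixed points. Under that condition, the types with $t_1\le\eps_n\sqrt n$ and $\#t\le\eps_nn$ have total probability $e^{-o(n)}$, which gives the lower bound.

The function $I_1$ is continuous and strictly decreasing, and tends to infinity at $0$. So it only remains to see that every neighborhood of a point $x\ge2$ has probability $e^{-o(n)}$. This follows by applying Theorem~\ref{main}(i) or (ii) to the types used for the lower bound. \qed

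\section{Further discussions}
Guionnet and Kammoun observed that $\mathcal{CI}_{1/2,1/2}$ cannot be weakened as a condition on the total number of cycles. Their example has of order $\sqrt n$ fixed points. Theorem~\ref{main}(i) shows that fixed points are the only obstruction for the upper tail of $\LIS$.

The lower tail detects a positive density of cycles of any fixed length, and for $\LIS$ the direction of the effect depends on parity. By Proposition~\ref{small}, for small $x$ the event $\{\LIS\le x\sqrt n\}$ is exponentially more likely for a product of disjoint $4$-cycles than for a uniform permutation. It is exponentially less likely for a product of disjoint $3$-cycles.

We have not obtained closed formulas for $J_{1/2}$ and $J_1$ outside the universality classes. Moreover, when $a>0$ the typical value of $\LIS/\sqrt n$ can exceed $\max(2,a)$, as it does for involutions with $a>1$ \cite{BR}. Downward deviations that stay above $\max(2,a)$ have rate zero at speed $n$, and we do not determine their finer behavior.

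\end{document}
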